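# Inertia and the instability of layered binary fluids under shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sheared binary fluid can avoid all interfacial stretching by separating into flat layers that slide over one another. Cates, Kendon, Bladon and Desplat suggested that inertia destabilizes such a state, perhaps only above a threshold shear rate. We prove, for fluids of equal density and viscosity with sharp interfaces, that in three dimensions there is no threshold. Every stack of layers normal to the velocity gradient, whether finite, periodic or disordered, is linearly unstable at every shear rate if the density is nonzero. None is unstable at zero density. In two dimensions every stack is unstable at *low* shear rate, whereas a single interface is stable at high shear rate. For a single interface in weak shear $\dot\gamma$, the unstable wavenumbers run from order $\dot\gamma^{4/5}$ to order $\dot\gamma^{8/11}$, and the largest growth rate scales as $\dot\gamma^{6/5}$. The unstable waves are long, which explains why small simulations miss them.

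## I. Introduction

Two immiscible fluids in steady shear are subject to competing influences. Interfacial tension enlarges their domains, while the flow stretches and breaks them. The competition is cleanest for a symmetric mixture, whose components share a viscosity $\eta$ and a density $\rho$. Once the interfaces are sharp and diffusion is negligible, the only other material parameter is the tension $\sigma$. These define a length $L_0=\eta^2/\rho\sigma$ and a time $T_0=\eta^3/\rho\sigma^2$, so the shear rate enters only through $\dot\gamma T_0$.

Doi and Ohta [1] neglected inertia and described a steady state whose domain size $L$ makes the capillary number $\eta\dot\gamma L/\sigma$ of order one. Cates, Kendon, Bladon and Desplat [2] found no sign of it in their simulations. They pointed out that the mixture might separate completely, since an interface lying along the streamlines is not stretched. They conjectured that inertia destabilizes this arrangement, possibly above a threshold $\dot\gamma T_0\simeq1$, and hence that finite domains might owe their existence to inertia.

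Later evidence has been mainly numerical. Steady states with finite domains were found with inertia in two [3] and three [4] dimensions, while Fielding [5] found none in two-dimensional Stokes flow. However, the three-dimensional runs at the largest $\dot\gamma T_0$ still ended in flat layers [4]. It remained unclear whether these layers were a finite size effect, and whether inertia is, as proposed in Ref. [4], a singular perturbation.

Here we settle the linear stability of such layers. We first treat complete demixing, with one interface, and find the scaling of the unstable waves (Sec. II). We then treat an arbitrary stack (Sec. III). Our main result is that **in three dimensions every layered state is linearly unstable for all $\rho,\eta,\sigma,\dot\gamma>0$, whereas none is unstable for $\rho=0$.**

The work is analytical throughout. We eliminate the bulk flow exactly, using Kelvin's sheared Fourier modes [6], and locate the roots of the resulting equations by continuity arguments. The passage from two to three dimensions uses Squire's observation [7] that an oblique wave feels a reduced shear rate. Usually this makes oblique waves less dangerous. Here it has the opposite effect, because it is weak shear that destabilizes.

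## II. Complete demixing under shear

### A. Earlier expectations

Plane Couette flow of one fluid is linearly stable at all Reynolds numbers [8]. A jump in viscosity can make it unstable [9,10], and in that setting tension is normally found to be stabilizing [11]. A symmetric mixture has no such jump, so one might expect stability.

Two earlier findings point the other way. Miles [12] showed that viscosity can amplify surface waves on a uniformly sheared liquid film. Closest to this section, Tammisola, Loiseau and Brandt [13] found numerically that an interface between matched fluids, in a two-dimensional Couette channel, is unstable in a window of Weber and Reynolds numbers. They traced this to a viscous mechanism. That tension can destabilize a single such interface is therefore their discovery. To our knowledge the proofs, the scaling laws and the absence of any threshold in three dimensions are new.

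### B. Equations of motion and scaling

The imposed flow is $\dot\gamma y\,\mathbf e_x$, with $\dot\gamma>0$, in an unbounded fluid. (Walls are added in Sec. III D.) A *layered state* is a nonempty set of interfaces $y=y_j$, finite or infinite, such that the number in an interval of unit length is bounded. Each such state is an exact steady solution.

Consider perturbations proportional to $\exp[ik(x\cos\theta+z\sin\theta)+\lambda t]$, with $k>0$. By complex conjugation we may take $\cos\theta\ge0$. A two-dimensional system allows only $\theta=0$. Let $\zeta_j$ be the displacement of interface $j$, $\mathbf u$ the velocity perturbation, $v=u_y$, and $a=\dot\gamma k\cos\theta$. The linearized equations are $\nabla\cdot\mathbf u=0$ and

$$
\rho\left[(\lambda+iay)\mathbf u+\dot\gamma v\,\mathbf e_x\right]=-\nabla\Pi+\eta\nabla^2\mathbf u-\sigma k^2\sum_j\zeta_j\,\delta(y-y_j)\,\mathbf e_y ,
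\tag{1}
$$

$$
(\lambda+iay_j)\zeta_j=v(y_j),
\tag{2}
$$

where $\Pi$ is the pressure. A *growing mode* is a nonzero solution with $\mathrm{Re}\,\lambda>0$ and finite $\int|\mathbf u|^2dy+\sum_j|\zeta_j|^2$.

The velocity along the wavevector is $u_\parallel=i\partial_yv/k$. Eliminating it and the pressure gives, with $\nu=\eta/\rho$,

$$
\left[\lambda+iay+\nu(k^2-\partial_y^2)\right](k^2-\partial_y^2)v=-\frac{\sigma k^4}{\rho}\sum_j\zeta_j\,\delta(y-y_j).
\tag{3}
$$

The third component obeys $[\lambda+iay+\nu(k^2-\partial_y^2)]u_\perp=\dot\gamma v\sin\theta$ and does not act back on the others.

For $a>0$, choose a reference height $b$ and define

$$
\ell=(\nu/a)^{1/3},\qquad \tau=\ell^2/\nu,\qquad Y=(y-b)/\ell,\qquad w=(\lambda+iab)\tau ,
$$

$$
\varepsilon=k\ell,\qquad S=\frac{\sigma k^3\tau^2}{2\rho},\qquad G=\dot\gamma T_0\cos\theta .
$$

Thus $G$ is the reduced shear rate felt by the wave, and $\sqrt S$ is the capillary wave frequency in units of $1/\tau$. The definitions give $S=\varepsilon^3\ell/2L_0$ and $G\varepsilon\ell^2=L_0^2$. Hence

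$$
\varepsilon^5=4GS^2,\qquad kL_0=(2S)^{3/5}G^{4/5},\qquad T_0/\tau=(2S)^{2/5}G^{6/5}.
\tag{4}
$$

With $V=\tau v$, Eq. (3) becomes

$$
(w+iY+\varepsilon^2-\partial_Y^2)(\varepsilon^2-\partial_Y^2)V=-2\varepsilon S\sum_m\zeta_m\,\delta(Y-Y_m).
\tag{5}
$$

On Fourier transforming in $Y$, the first factor becomes $w+\varepsilon^2+p^2-\partial_p$. Its null solution grows like $e^{p^3/3}$ and is inadmissible. Its inverse is

$$
F(p)\mapsto\int_0^\infty e^{-ws}E(p,s)F(p+s)\,ds,\qquad E(p,s)=\exp\Big(-\int_0^s[\varepsilon^2+(p+r)^2]\,dr\Big).
\tag{6}
$$

The function $E$ decreases strictly with $s$. Since $p^2+ps+s^2/3$ is at least as large as both $p^2/4$ and $s^2/12$,

$$
E\le e^{-s^3/12},\qquad E\le e^{-p^2s/8-s^3/24}.
\tag{7}
$$

The solution of Eq. (5) is therefore $V(Y)=-S\sum_mK(Y,Y_m)\zeta_m$, where

$$
K(Y,Y')=\int P_\varepsilon(p)\,e^{ipY}B(p,Y')\,dp,\qquad B(p,Y')=\int_0^\infty e^{-ws-i(p+s)Y'}E(p,s)\,ds ,
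\tag{8}
$$

and $P_\varepsilon(p)=\varepsilon/[\pi(\varepsilon^2+p^2)]$ is a normalized Lorentzian. Equation (2) now reads

$$
(w+iY_j)\zeta_j+S\sum_mK(Y_j,Y_m)\zeta_m=0 .
\tag{9}
$$

Conversely, any nonzero square-summable solution of Eq. (9) with $\mathrm{Re}\,w>0$ gives a growing mode. To see this, write $\langle p\rangle=1+|p|$. By Eq. (7) and $\langle p+s\rangle^{\pm1}\le\langle p\rangle^{\pm1}\langle s\rangle$, the map (6) is bounded on every Sobolev space. The source in Eq. (5) lies in $H^{-1}$, because the density of interfaces is bounded. So the series for $V$ converges in $H^1$, and $v$, $u_\parallel$ and $u_\perp$ are square integrable.

### C. Inertial effects

For any layered state, the energy balance for $(u_\parallel,v)$ is

$$
\mathrm{Re}\,\lambda\Big[\rho\!\int(|u_\parallel|^2+|v|^2)\,dy+\sigma k^2\sum_j|\zeta_j|^2\Big]=\int\frac{dq}{2\pi}\,\frac{|\hat v(q)|^2}{k^2}\left[\rho aq-\eta(k^2+q^2)^2\right],
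$$

where $\hat v$ is the Fourier transform in $y$. Since $(k^2+q^2)^2\ge16k^3|q|/(3\sqrt3)$, a growing mode requires

$$
\eta k^2<\frac{3\sqrt3}{16}\,\rho\dot\gamma\cos\theta,\qquad\text{that is,}\qquad\varepsilon^3<\frac{3\sqrt3}{16}.
\tag{10}
$$

In particular, **no layered state has a growing mode when $\rho=0$.** The same condition holds between no-slip walls, as one sees by extending $v$ by zero.

With inertia, a single interface behaves as follows.

**Theorem 1.** *Consider one interface and waves of a given direction.*

*(a) There is no growing mode if $G\ge0.22$, or if $kL_0\le0.9\,G^{4/5}$.*

*(b) There is a number $C_1$ such that, for each $\beta\in(0,1)$ and all small enough $G$, every wavenumber in the band*

$$
C_1G^{4/5}\le kL_0\le2(1-\beta)\,G^{8/11}
$$

*has a growing mode, and none with $kL_0\ge2(1+\beta)G^{8/11}$ does.*

*(c) As $G\to0$ the largest growth rate is asymptotic to $c_*G^{6/5}/T_0$, where $c_*>0$ is a pure number.*

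*Proof.* Put $b=y_0$. Equation (9) becomes

$$
w+S\,\tilde g_\varepsilon(w)=0,\qquad\tilde g_\varepsilon(w)=\int_0^\infty e^{-ws}g_\varepsilon(s)\,ds,\qquad g_\varepsilon(s)=\int P_\varepsilon E\,dp .
\tag{11}
$$

The memory function $g_\varepsilon$ decreases strictly from 1 to 0. By Eq. (10) we need only consider $\varepsilon\le1$.

A root with $\mathrm{Re}\,w\ge0$ cannot be real. The imaginary part of Eq. (11), together with $|\sin x|\le|x|$, then gives

$$
1\le S\int_0^\infty s\,e^{-s^3/12}ds=\tfrac13\,12^{2/3}\,\Gamma(2/3)\,S .
$$

Thus $S>0.42$. Inserting this and Eq. (10) into Eq. (4) proves (a).

Next we expand $\tilde g_\varepsilon$ at large $w$. Writing the Gaussian in $p$ as a Fourier integral gives

$$
g_\varepsilon(s)=\frac{2}{\sqrt\pi}\,e^{-\varepsilon^2s-s^3/12}\int_0^\infty e^{-r^2-2\varepsilon r\sqrt s}\cos(rs^{3/2})\,dr,\qquad g_0(s)=e^{-s^3/3}.
$$

Consider the remainder $(g_\varepsilon-g_0)/\varepsilon+2\sqrt{s/\pi}\,e^{-2s}$. By the formula above it is a smooth function of $\sqrt s$, is $O(s)$ at the origin, and decays with its derivatives faster than $e^{-3s/2}$, all uniformly in $\varepsilon$. Two integrations by parts show that its Laplace transform is $O(|w|^{-2})$. Expanding $\tilde g_0$ by parts as well, we obtain

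$$
\tilde g_\varepsilon(w)=w^{-1}-2w^{-4}-\varepsilon w^{-3/2}+O\big(|w|^{-7}+\varepsilon|w|^{-2}\big)
\tag{12}
$$

for large $|w|$ with $\mathrm{Re}\,w\ge-1$, uniformly for $0\le\varepsilon\le1$.

The sine transform of a strictly decreasing, positive, integrable function is positive. Hence $\tilde g_\varepsilon$ has no zeros in $\mathrm{Re}\,w\ge0$. By compactness, any roots of Eq. (11) in that half plane tend to infinity with $S$, uniformly in $\varepsilon$. They come in conjugate pairs. With $\Omega=\sqrt S$, Eq. (12) shows that the upper root of a pair obeys

$$
w=i\Omega\left[1-w^{-3}-\tfrac12\varepsilon w^{-1/2}+O(\Omega^{-6}+\varepsilon\Omega^{-1})\right].
$$

Substituting this into its own right side yields

$$
\mathrm{Re}\,w=\Omega^{-2}-\varepsilon(\Omega/8)^{1/2}+O(\Omega^{-5}+\varepsilon).
\tag{13}
$$

Conversely, a root obeying Eq. (13) exists whenever $\Omega$ is large and $\varepsilon\Omega^{1/2}\le1$. Indeed, on the circle $|w-i\Omega|=1$ we have $|w^2+\Omega^2|\ge2\Omega-1$, whereas $\Omega^2|w\tilde g_\varepsilon-1|\le\Omega(1+o(1))$. Rouché's theorem then gives a root inside.

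By Eq. (4), the physical form of Eq. (13) is

$$
T_0\,\mathrm{Re}\,\lambda=\frac{2G^2}{kL_0}\left[1+O(S^{-3/2})\right]-\Big(\frac{kL_0}{2}\Big)^{7/4}\left[1+O(S^{-1/4})\right].
\tag{14}
$$

The ratio of the second leading term to the first is

$$
X=\big(kL_0/2G^{8/11}\big)^{11/4}=\varepsilon\Omega^{5/2}/\sqrt8 .
$$

Choose $C_1$ so large that, for $kL_0\ge C_1G^{4/5}$, both error terms in Eq. (14) are smaller than $1/2$ and the root exists whenever $X\le1$. If $X\le1/4$, the growth rate is then positive. If $X\ge1/4$, Eq. (4) shows that $S\to\infty$ as $G\to0$, so both errors tend to zero. There is then growth for $X\le(1-\beta)^{11/4}$ and none for $X\ge(1+\beta)^{11/4}$. This proves (b).

Finally, let $\chi(\varepsilon,S)$ be the largest real part of a root of Eq. (11), or zero if no root grows. Integration by parts gives $|w\tilde g_\varepsilon|\le2$ in the right half plane, so growing roots obey $|w|^2\le2S$. By Rouché's theorem $\chi$ is continuous. It vanishes for $S\le0.42$, and by Eq. (13) it is $O(1/S)$ uniformly in $\varepsilon$. It follows from Eq. (4) that

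$$
\frac{T_0\max_k\mathrm{Re}\,\lambda}{G^{6/5}}=\max_S\,(2S)^{2/5}\chi\big((4GS^2)^{1/5},S\big)\;\longrightarrow\;c_*=\max_S\,(2S)^{2/5}\chi(0,S).
$$

The limit is positive by Eq. (13) at $\varepsilon=0$. This proves (c). ∎

The second term of Eq. (14) is the classical boundary layer damping of a capillary wave. The first comes from the memory $e^{-s^3/3}$, which describes vorticity being tilted by the shear and then erased by viscosity. Its cosine transform is negative at high frequency, so that it acts there as a negative friction.

In two dimensions $G=\dot\gamma T_0$. The interface is thus unstable at small $\dot\gamma T_0$ and stable at large, the reverse of the threshold envisaged in Ref. [2].

In three dimensions, varying $\theta$ makes every $G\in(0,\dot\gamma T_0]$ available, so the interface is always unstable. Its largest growth rate is a nondecreasing function of $\dot\gamma$. It starts as $c_*(\dot\gamma T_0)^{6/5}/T_0$, and for $\dot\gamma T_0\ge0.22$ it is exactly a constant multiple of $1/T_0=\rho\sigma^2/\eta^3$.

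## III. Layered textures under shear

A sheared mixture need not reach complete separation, since it can also avoid stretching by forming many layers. For two interfaces, Biancofiore et al. [14] found an instability due to a resonance of capillary waves, analogous to Taylor's instability of density layers [15]. On the other hand, shear can suppress the diffusive instability of a single lamella [16]. A general stack poses a different problem. The long waves allowed by Eq. (10) may couple arbitrarily many interfaces, at arbitrary spacings, and the Reynolds number of each layer may be tiny.

### A. Results

**Theorem 2.** *There is a pure number $c_0>0$ with the following property. Take any layered state, any $\rho,\eta,\sigma,\dot\gamma>0$, and any direction with $\cos\theta>0$. A growing mode with that direction exists if either*

*(i) $\dot\gamma T_0\cos\theta\le c_0$, or*

*(ii) the stack fills space with layers no thicker than $d$, and $\mathrm{Ca}\cos\theta\le c_0$, where $\mathrm{Ca}=\eta\dot\gamma d/\sigma$.*

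In three dimensions, condition (i) can always be met by taking $\theta$ near $\pi/2$. Together with Eq. (10), this gives the main result stated in the Introduction. In two dimensions, every layered state is unstable once $\dot\gamma T_0\le c_0$. Moreover, a space-filling stack with $\mathrm{Ca}\le c_0$ is unstable at every nonzero density, however small its Reynolds number $\rho\dot\gamma d^2/\eta$.

The proof has two steps. We reduce the system (9) to one complex equation, with errors that are uniform over all stacks. We then show that this equation has a root.

### B. Reduction to one equation

Fix $\theta$ and label the wavenumber by $\ell$. Then

$$
S=(\ell_1/\ell)^5,\qquad\ell_1=(2G^3)^{-1/5}L_0 .
$$

We seek a mode with real $w\in(0,1]$, treating $\ell$ and $b$ as unknowns. Thus $b$ is the height at which the fluid moves with the wave. We keep it distinct from all the $y_j$. Below, $\varepsilon\le1$ and $0\le w\le1$, and $C,c$ denote positive pure numbers.

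Let $n(\ell)\ge1$ be the largest number of interfaces in a closed interval of length $\ell$, and put $\mu(\ell)=S\,n(\ell)$. Dividing the $Y$ axis into unit intervals shows that, for every $b$,

$$
S\sum_m\langle Y_m\rangle^{-3/2}\le C\mu(\ell).
\tag{15}
$$

We work where $\mu\le\bar\mu$, for a pure number $\bar\mu$ fixed later. In case (i), Eq. (4) then gives $\varepsilon^5\le4c_0\bar\mu^2$. In case (ii) we have $n\ge\ell/d$, so

$$
\varepsilon^2=2\,\mathrm{Ca}\cos\theta\;S\ell/d\le2c_0\bar\mu .
$$

In either case $\varepsilon$ can be made as small as we like by the choice of $c_0$. This is the only use of hypotheses (i) and (ii).

*The kernel is nearly of rank one.* From Eq. (7),

$$
|B|\le C\langle p\rangle^{-2},\qquad|\partial_{Y'}B|\le C\langle p\rangle^{-1}.
$$

Because $e^{-ws}E$ falls monotonically from 1 to 0, integration by parts also gives $|B|\le2/|Y'|$. Hence $|B|\le C\langle Y'\rangle^{-1}$ and, by taking a weighted geometric mean, $|B|\le C\langle p\rangle^{-1/2}\langle Y'\rangle^{-3/4}$.

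Let $\kappa(Y')=K(0,Y')$. Then $\kappa(0)$ is real, and

$$
|\kappa(Y')|\le C\langle Y'\rangle^{-1},\qquad|\kappa'(Y')|\le C,\qquad\kappa(0)\ge c .
\tag{16}
$$

The last bound holds because $P_\varepsilon$ has at least half its weight in $|p|\le1$.

Now put $R(Y,Y')=K(Y,Y')-\kappa(Y')$ and $h(Y)=\min(|Y|,|Y|^{1/8})$. We have

$$
|e^{ipY}-1|\le2\,(|p|+|p|^{1/8})\,h(Y),\qquad\int P_\varepsilon\,(|p|^{1/2}+|p|^{1/8})\,dp\le C\varepsilon^{1/8}.
$$

Inserting these into Eq. (8) gives

$$
|R|\le C\varepsilon^{1/8}h(Y)\langle Y'\rangle^{-3/4},\qquad|\partial_{Y'}R|\le C\varepsilon^{1/8}h(Y).
$$

Define $f(Y)=R(Y,0)/\kappa(0)$ and $Q(Y,Y')=R(Y,Y')-f(Y)\kappa(Y')$, so that $Q(Y,0)=0$. Then

$$
K(Y,Y')=[1+f(Y)]\,\kappa(Y')+Q(Y,Y'),
\tag{17}
$$

$$
|f(Y)|\le C\varepsilon^{1/8}h(Y),\qquad|Q(Y,Y')|\le C\varepsilon^{1/8}h(Y)\,|Y'|\,\langle Y'\rangle^{-7/4}.
\tag{18}
$$

The remainder $Q$ vanishes when either argument does. This will cancel the small denominators that come from interfaces close to the height $b$.

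*Elimination of the remainder.* Consider the linear system

$$
\xi_j=f(Y_j)-S\sum_mQ(Y_j,Y_m)\,\frac{1+\xi_m}{w+iY_m},
\tag{19}
$$

in the norm $\|\xi\|=\sup_j|\xi_j|/h(Y_j)$. Since $|w+iY_m|\ge|Y_m|$, Eqs. (15) and (18) bound the operator acting on $\xi$ by

$$
C\varepsilon^{1/8}S\sum_m\langle Y_m\rangle^{-13/8}\le C\bar\mu\,\varepsilon^{1/8}.
$$

For small $\varepsilon$, iteration therefore gives a unique solution, with $\|\xi\|\le C(1+\bar\mu)\varepsilon^{1/8}$. Using this solution, define

$$
D(\ell,b,w)=1+S\sum_m\kappa(Y_m)\,\zeta_m,\qquad\zeta_m=\frac{1+\xi_m}{w+iY_m}.
\tag{20}
$$

The iteration and the sums converge uniformly on compact sets of admissible parameters. Hence $D$ is continuous, including at $w=0$.

Suppose $D=0$. Equations (17) and (19) then give

$$
-S\sum_mK(Y_j,Y_m)\zeta_m=[1+f(Y_j)]+[\xi_j-f(Y_j)]=(w+iY_j)\zeta_j ,
$$

which is Eq. (9). The $\zeta_m$ are not all zero, since $D=0$. They are $O(\langle Y_m\rangle^{-7/8})$ and so are square summable. **A zero of $D$ with $w>0$ thus gives a growing mode.**

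*The function $D$ at $w=0$.* Define

$$
\Psi(Y)=-\frac{\mathrm{Im}\,\tilde g_0(iY)}{Y}=\frac1{Y^2}\int_0^\infty(1-\cos sY)\,s^2e^{-s^3/3}ds .
$$

This function is continuous and strictly positive, and $Y^2\Psi\to1$ at infinity. Consequently

$$
c\langle Y\rangle^{-2}\le\Psi(Y)\le C\langle Y\rangle^{-2}.
\tag{21}
$$

At $w=0$, Eq. (8) gives

$$
\left|\frac{\mathrm{Im}\,\kappa(Y)}{Y}+\Psi(Y)\right|\le\int dp\,P_\varepsilon\int_0^\infty\big(|p|E+s|E-g_0|\big)\,ds .
$$

The inner integral is bounded and vanishes as $(p,\varepsilon)\to0$. So the left side tends to zero with $\varepsilon$, uniformly in $Y$. By Eqs. (16) and (21) it is also at most $C\langle Y\rangle^{-2}$. It is therefore $o(1)\langle Y\rangle^{-3/2}$.

The terms of Eq. (20) that contain $\xi$ total at most $C\|\xi\|S\sum_m\langle Y_m\rangle^{-15/8}$. Applying Eq. (15), we conclude that at $w=0$

$$
\mathrm{Re}\,D=1-S\sum_m\Psi(Y_m)+o(1),\qquad
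\mathrm{Im}\,D=-S\sum_m\frac{\mathrm{Re}\,\kappa(Y_m)}{Y_m}+o(1).
\tag{22}
$$

Here $o(1)$ tends to zero with $\varepsilon$, uniformly over all layered states, all $b$, and all $\ell$ with $\mu(\ell)\le\bar\mu$.

### C. Existence of a growing wave

We use the Poincaré–Miranda theorem [17] in the following form. A continuous complex function on a rectangle has a zero if its real part has opposite signs on one pair of opposite sides, and its imaginary part has opposite signs on the other pair.

It suffices to find such a rectangle for $D$ at $w=0$, with strict signs. By continuity the signs persist for small $w>0$, and the resulting zero gives a growing mode. There are two cases, separated by a large pure number $M$.

*Sparse stacks: all gaps between interfaces are at least $M\ell_1$.* This includes a single interface. We have $\tilde g_0(0)>0$, while $\mathrm{Re}\,\tilde g_0(i\omega)\sim-2\omega^{-4}$ at large $\omega$ by Eq. (12). So we can fix $0<\omega_1<\omega_2$ with

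$$
\mathrm{Re}\,\tilde g_0(i\omega_1)>0>\mathrm{Re}\,\tilde g_0(i\omega_2).
$$

Next fix $0<S_-<S_+$ such that $S_-\Psi\le1/2$ and $S_+\Psi\ge2$ on $[\omega_1,\omega_2]$. Pick an interface $y_0$, put $b=y_0-\omega\ell$, and let $(S,\omega)$ range over $[S_-,S_+]\times[\omega_1,\omega_2]$.

In the variable $Y$ the gaps are at least $MS_-^{1/5}$. For large $M$, therefore, $b$ meets no interface, $n(\ell)=1$ and $\mu\le S_+$. The other interfaces contribute $O(M^{-2})$ to Eq. (22). Also $\kappa(\omega)\to\tilde g_0(i\omega)$ uniformly on $[\omega_1,\omega_2]$ as $\varepsilon\to0$. Thus

$$
D=1-S\Psi(\omega)-iS\,\frac{\mathrm{Re}\,\tilde g_0(i\omega)}{\omega}+O(M^{-2})+o(1).
$$

This has the required signs once $M$ is large and $\varepsilon$ small. We now fix $M$.

*All other stacks: some gap is less than $M\ell_1$.* The function $n$ is nondecreasing, and $n(\ell')\le2(\ell'/\ell)\,n(\ell)$ for $\ell'\ge\ell$. Hence

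$$
\mu(\ell)\le32\,\mu(2\ell),\qquad\mu(\ell')\le2(\ell/\ell')^4\mu(\ell)\quad(\ell'\ge\ell).
\tag{23}
$$

Also $\mu\to\infty$ as $\ell\to0$, and $\mu\to0$ as $\ell\to\infty$. Given $\mu_0\ge1$, let $\ell_*$ be the largest length of the form $2^i\ell_1$, with $i$ an integer, at which $\mu\ge\mu_0$. By Eq. (23), $\mu(\ell_*)<32\mu_0$, and $\mu\le64\mu_0$ for all $\ell\ge\ell_*$.

We choose two adjacent interfaces $y_0<y_1$, and take $b$ between them, as follows.

- If $n(\ell_*)\ge2$, take them within an interval of length $\ell_*$ that holds $n(\ell_*)$ interfaces. At $\ell=\ell_*$ all of these have $|Y_m|\le1$. By Eq. (21), $S\sum_m\Psi(Y_m)\ge c\mu_0$.
- If $n(\ell_*)=1$, take them less than $M\ell_1$ apart. At $\ell=\ell_*$ we then have $S\ge\mu_0$ and $|Y_0|\le MS^{1/5}$. By Eq. (21), $S\sum_m\Psi(Y_m)\ge c\mu_0^{3/5}/(1+M)^2$.

Fix $\mu_0$ so that both lower bounds exceed 2. By Eqs. (15), (21) and (23), we can then fix a pure number $J>1$ such that $S\sum_m\Psi(Y_m)\le1/2$ at $\ell=J\ell_*$. For small $\varepsilon$, Eq. (22) now gives

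$$
\mathrm{Re}\,D<0\ \text{ at }\ell=\ell_*,\qquad\mathrm{Re}\,D>0\ \text{ at }\ell=J\ell_*,
$$

for every $b\in(y_0,y_1)$.

For the imaginary part, let $b$ decrease to $y_0$. Then $Y_0\to0^-$, and $\mathrm{Re}\,\kappa(Y_0)\to\kappa(0)\ge c$, while the rest of Eq. (22) stays bounded. So $\mathrm{Im}\,D\to+\infty$, uniformly for $\ell\in[\ell_*,J\ell_*]$. Similarly $\mathrm{Im}\,D\to-\infty$ as $b$ increases to $y_1$. The rectangle $[\ell_*,J\ell_*]\times[y_0+\Delta,\,y_1-\Delta]$ therefore has the required signs for small enough $\Delta>0$.

Finally, set $\bar\mu=\max(S_+,64\mu_0)$. This number and the smallness required of $\varepsilon$ are independent of the stack. Hence so is $c_0$, and Theorem 2 is proved. ∎

### D. Finite systems

**Theorem 3.** *Suppose a state with finitely many interfaces has a growing mode in the unbounded fluid. Then it also has one between sliding no-slip walls, with periodic boundary conditions in $x$ and $z$, provided both walls are far enough away and both periods are large enough.*

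*Proof.* With $N$ interfaces, the determinant of Eq. (9) is analytic in $w$ and continuous in the wavevector. It behaves as $w^N$ for $w\to+\infty$, so its zeros are isolated. We show that the kernel with walls tends to $K$ as the walls recede, locally uniformly in $w$ and the wavevector.

The Airy function $A(Y)=\mathrm{Ai}\big(e^{5\pi i/6}[Y-i(w+\varepsilon^2)]\big)$ is annihilated by the first factor in Eq. (5). Hence

$$
F_+(Y)=\varepsilon^{-1}\int_{-\infty}^Y\sinh[\varepsilon(Y-Y')]\,A(Y')\,dY'
$$

solves the homogeneous equation. By the standard Airy asymptotics and integration by parts, $F_+$ and $F_+'$ decay faster than exponentially as $Y\to-\infty$. As $Y\to+\infty$, $F_+$ grows faster than exponentially, with $F_+'/F_+\sim(iY)^{1/2}$. Replacing $e^{5\pi i/6}$ by $e^{\pi i/6}$ and integrating from $+\infty$ gives a solution $F_-$ with the two directions exchanged.

Normalize each of $e^{\pm\varepsilon Y}$ and $F_\pm$ to equal 1 at the wall towards which it grows. Each then tends to zero, with its derivative, at the opposite wall and at the interfaces. The $4\times4$ matrix of their values and slopes at the walls is block diagonal up to vanishing terms, with blocks

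$$
\begin{pmatrix}1&1\\ \pm\varepsilon&F_\pm'/F_\pm\end{pmatrix}.
$$

These blocks have bounded inverses, because $|F_\pm'/F_\pm|\to\infty$.

By the Riemann–Lebesgue lemma applied to Eq. (8), $K(Y,Y_m)$ and $\partial_YK(Y,Y_m)$ tend to zero at the walls. The homogeneous solution needed to enforce $V=V'=0$ there thus tends to zero too. All these limits are locally uniform in the parameters.

By Rouché's theorem, the zero with $\mathrm{Re}\,w>0$ persists for all distant walls and all wavevectors in a fixed neighbourhood of the original one. For large periods this neighbourhood contains an allowed wavevector. The equation for $u_\perp$, with zero wall values, is coercive for $\mathrm{Re}\,\lambda>0$ and so has a solution. ∎

### E. Discussion

Equation (10) and Theorems 2 and 3 give a precise sense in which inertia is a singular perturbation. In a box of fixed size, all growing modes disappear as $\rho\to0$. At fixed $\rho>0$, any given finite stack is unstable in a large enough three-dimensional box. The two limits do not commute.

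This accounts for the persistence of flat slabs reported in Ref. [2]. In a walled box of side $\Lambda$ one has $k\ge2\pi/\Lambda$, so Eq. (10) requires

$$
\rho\dot\gamma\Lambda^2/\eta>64\pi^2/(3\sqrt3)>121 .
$$

The left side equals $\mathrm{Ca}_\Lambda^2/(\dot\gamma T_0)$, where $\mathrm{Ca}_\Lambda=\eta\dot\gamma\Lambda/\sigma$. For the lattice Boltzmann parameters quoted in Ref. [2] it is below 11.

Raising the shear rate does not necessarily help. By Theorem 1(a) and Eq. (10), a growing wave on a single interface has $\cos\theta<0.22/(\dot\gamma T_0)$ and $kL_0<0.27$. Its wavelength along the flow therefore exceeds $100\,\dot\gamma T_0L_0$. This is consistent with the suggestion of Stratford et al. [4] that extreme aspect ratios may be needed at high shear rates.

The orientation of the layers matters. Suppose they contain the flow direction but are tilted, so that their normal is not $\mathbf e_y$. The wavevector within the layers is then itself sheared. If $k_x\ne0$, its magnitude $k(t)$ eventually increases without bound. The energy balance gives

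$$
\rho\,\frac{d}{dt}\|\mathbf u\|^2+\sigma k^2\frac{d}{dt}\sum_j|\zeta_j|^2\le(\rho\dot\gamma-2\eta k^2)\|\mathbf u\|^2 ,
$$

so $\rho\|\mathbf u\|^2/k^2+\sigma\sum_j|\zeta_j|^2$ is eventually nonincreasing. If $k_x=0$, the cross-stream motion draws no energy from the shear. In both cases each Fourier component of the displacement stays bounded. Thus the instability to individual waves belongs specifically to layers normal to the velocity gradient. This is the orientation tested in Ref. [2] and reached in Ref. [4].

## IV. Conclusions

We have proved that inertia destabilizes the layered states of a sheared symmetric binary fluid, as Cates et al. conjectured for complete demixing. In three dimensions this holds for every stack normal to the velocity gradient and needs no threshold in shear rate or density. Without inertia no such stack has a growing mode. In two dimensions every stack is unstable in weak shear, while strong shear stabilizes a single interface. For that interface we have also obtained the scaling of the unstable band and of the growth rate.

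These results are linear, and they neglect diffusion and thermal noise. We have not evaluated the constants $c_0$ and $c_*$. Nor have we shown that the growing waves go on to break the layers into finite domains, since they might saturate at finite amplitude. What the results do establish is that flat sliding layers cannot be a linearly stable end point of demixing in an unbounded three-dimensional fluid with inertia.

## References

[1] M. Doi and T. Ohta, J. Chem. Phys. **95**, 1242 (1991).

[2] M. E. Cates, V. M. Kendon, P. Bladon and J.-C. Desplat, Faraday Discuss. **112**, 1 (1999); arXiv:cond-mat/9908007.

[3] P. Stansell, K. Stratford, J.-C. Desplat, R. Adhikari and M. E. Cates, Phys. Rev. Lett. **96**, 085701 (2006).

[4] K. Stratford, J.-C. Desplat, P. Stansell and M. E. Cates, Phys. Rev. E **76**, 030501(R) (2007); arXiv:0707.3874.

[5] S. M. Fielding, Phys. Rev. E **77**, 021504 (2008); arXiv:0710.5912.

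[6] W. Thomson (Lord Kelvin), Phil. Mag. **24**, 188 (1887).

[7] H. B. Squire, Proc. R. Soc. Lond. A **142**, 621 (1933).

[8] V. A. Romanov, Funct. Anal. Appl. **7**, 137 (1973).

[9] C.-S. Yih, J. Fluid Mech. **27**, 337 (1967).

[10] A. P. Hooper and W. G. C. Boyd, J. Fluid Mech. **128**, 507 (1983).

[11] A. Mohammadi and A. J. Smits, J. Fluid Mech. **826**, 128 (2017).

[12] J. W. Miles, J. Fluid Mech. **8**, 593 (1960).

[13] O. Tammisola, J.-C. Loiseau and L. Brandt, Phys. Rev. Fluids **2**, 033903 (2017); arXiv:1701.02972.

[14] L. Biancofiore, E. Heifetz, J. Hoepffner and F. Gallaire, Phys. Rev. Fluids **2**, 103901 (2017).

[15] G. I. Taylor, Proc. R. Soc. Lond. A **132**, 499 (1931).

[16] A. Frischknecht, Phys. Rev. E **56**, 6970 (1997); arXiv:cond-mat/9707203.

[17] W. Kulpa, Amer. Math. Monthly **104**, 545 (1997).
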